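\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,mathtools}
\usepackage[centering]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\fdim}{\dim_F}
\DeclareMathOperator{\cdim}{\dim_{FC}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\lm}{\mathcal L}
\newcommand{\cd}{\mathcal D}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cb}{\mathcal B}
\newcommand{\cg}{\mathcal G}
\newcommand{\bd}{\bm\delta}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
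\newcommand{\bz}{\mathbf z}
\newcommand{\bq}{\mathbf q}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cha}{\mathbf 1}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Fourier dimensions for arbitrary weights]{Fourier dimensions of limsup sets in Diophantine approximation with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaufman's theorem on the Fourier dimension of well approximable numbers has been extended to systems of linear forms with equal weights, to multiplicative approximation, and to unequal weights when the dimension is less than two. We determine the Fourier dimension for all weights. More generally, we allow any family of coordinatewise solid targets with summable volumes, with no monotonicity assumption. The dimension is twice the exponent of convergence of an explicit series.

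This proves a formula conjectured by He. It also shows that the Fourier dimension is not governed by the narrowest side of the target, which answers a question of Tan and Zhou. For the compact Fourier dimension, we prove that the same formula holds for monotonic targets and fails in general. The measures are built on rank one matrices modulo primes, in place of Kaufman's averages over resonant sets.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
Fix integers $n,m\ge1$. We treat $\bx\in[0,1]^{nm}$ as an $n\times m$ matrix with columns $\bx_1,\dots,\bx_m$, and $\bq\in\Z^n\setminus\{0\}$ as a row. Write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the distance to $\Z$, and $\lm^m$ for Lebesgue measure on $\R^m$. A tuple $\Psi=(\psi_1,\dots,\psi_m)$ of functions $\Z^n\setminus\{0\}\to[0,1]$ defines the weighted set
\[W(n,m;\Psi):=\big\{\bx\in[0,1]^{nm}:\|\bq\bx_j\|<\psi_j(\bq)\ (1\le j\le m)\text{ for infinitely many }\bq\big\}.\]
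We work with a wider class of targets, which goes back to Gallagher \cite{Ga62}. Call an open set $D\subset(-1,1)^m$ \emph{solid} if $\bz\in D$ and $|z_j'|\le|z_j|$ for all $j$ imply $\bz'\in D$. For a family $\cd=(D_\bq)$ of solid sets, which may be empty, put
\[W(n,m;\cd):=\big\{\bx\in[0,1]^{nm}:\bq\bx\in D_\bq+\Z^m\text{ for infinitely many }\bq\big\}.\]
Weighted approximation is the case $D_\bq=B(\Psi(\bq))$, where $B(\bd):=\prod_j(-\delta_j,\delta_j)$. Multiplicative approximation is the case $D_\bq=\{\bz\in(-1,1)^m:|z_1\cdots z_m|<\psi(\bq)\}$.

Two notions of Fourier dimension are in use for these sets. We name them as Ekstr\"om, Persson and Schmeling \cite{EPS15} do.

\begin{defn}
The Fourier dimension $\fdim E$ of a Borel set $E\subset\R^d$ is the supremum of those $t\in[0,d]$ for which some probability measure $\mu$ with $\mu(E)=1$ satisfies $|\widehat\mu(\xi)|\ll|\xi|^{-t/2}$. The compact Fourier dimension $\cdim E$ is obtained by requiring $\supp\mu$ to be a compact subset of $E$. Both are $0$ for the empty set.
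\end{defn}

Clearly $\cdim E\le\fdim E$. The papers \cite{HLW26,TZ26} use $\fdim$, while \cite{CH24,He25} use $\cdim$. The two behave differently in the weighted problem, so we discuss them in turn.

\subsection{Fourier dimension for arbitrary weights}
Kaufman \cite{Ka81} proved that the set $W(1,1;|q|^{-\tau})$ has Fourier dimension $2/(1+\tau)$ for $\tau>1$; see also Bluhm \cite{Bl98}. Systems of linear forms with equal weights were treated by Hambrook \cite{Ha19}, Hambrook and Yu \cite{HY22}, and Cai and Hambrook \cite{CH24}. Multiplicative approximation was treated by Tan and Zhou \cite{TZ24} and by He \cite{He25}, who also began the study of unequal weights. Let
\[s(\Psi):=\inf\bigg\{s>0:\sum_{\bq\ne0}\bigg(\min_{1\le j\le m}\frac{\psi_j(\bq)}{|\bq|}\bigg)^s<\infty\bigg\}.\]

\begin{thm}[\cite{CH24,He25}]\label{t:known}
Suppose that $\sum_\bq\psi_1(\bq)\cdots\psi_m(\bq)<\infty$. If $\psi_1=\dots=\psi_m$, or if $s(\Psi)<1$, then $\cdim W(n,m;\Psi)=2s(\Psi)$.
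\end{thm}

In all these results, including the multiplicative ones, the lower bound comes from the largest cube contained in the target. Tan and Zhou \cite[Remark 1]{TZ26} list as an open problem whether the Fourier dimension is $2s(\Psi)$ for all weights. A different answer was proposed in \cite[end of Section 5.1]{He25}. For $0<s<m$ and a vector $\bd$ whose entries are arranged as $\delta_1\le\dots\le\delta_m$, set
\[\varphi^s(\bd):=\delta_1\cdots\delta_k\,\delta_{k+1}^{s-k},\qquad k=\lfloor s\rfloor.\]
This is Falconer's singular value function with the order of the sides reversed. He observed that $\varphi^s$ governs the Borel--Cantelli upper bound, conjectured that this bound is attained, and noted that the available methods do not reach beyond $s=1$.

Our main result gives the Fourier dimension for every family of solid targets with summable volumes. Define
\[\sigma(\cd):=\inf\bigg\{s>0:\sum_{\bq\ne0}|\bq|^{-s}\int_{D_\bq}|\bz|^{s-m}\dif\bz<\infty\bigg\}.\]

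\begin{thm}\label{t:main}
Let $n,m\ge1$ and let $\cd$ be any family of solid sets such that
\begin{equation}\label{eq:null}
\sum_{\bq\ne0}\lm^m(D_\bq)<\infty.
\end{equation}
Then
\[\fdim W(n,m;\cd)=2\sigma(\cd).\]
Moreover, for countably many such families, $\fdim\bigcap_iW(n,m;\cd_i)=2\inf_i\sigma(\cd_i)$.
\end{thm}

For boxes and non-integral $s$, the integral is comparable to $\varphi^s$; see \eqref{eq:phi}. We thus obtain the conjectured formula.

\begin{cor}\label{c:weighted}
If $\sum_\bq\psi_1(\bq)\cdots\psi_m(\bq)<\infty$, then
\[\fdim W(n,m;\Psi)=2\inf\bigg\{0<s<m:\sum_{\bq\ne0}\varphi^s\bigg(\frac{\Psi(\bq)}{|\bq|}\bigg)<\infty\bigg\}.\]
In particular, if $\psi_j(\bq)=|\bq|^{-\tau_j}$ with $\tau_j\ge0$ and $\tau_1+\dots+\tau_m>n$, then
\begin{equation}\label{eq:power}
\fdim W(n,m;\Psi)=2\max_{1\le i\le m}\frac{n-\sum_{j:\tau_j>\tau_i}(\tau_j-\tau_i)}{1+\tau_i}.
\end{equation}
\end{cor}

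\begin{rem}\label{r:example}
Formula \eqref{eq:power} is the Fourier counterpart of the Hausdorff dimension formula of Rynne and Dickinson \cite{RD00}. It exceeds $2s(\Psi)=2n/(1+\max_j\tau_j)$ exactly when $s(\Psi)$ is larger than the multiplicity of the largest weight. For $n=6$ and $(\tau_1,\tau_2)=(4,3)$, the dimension is $5/2$ while $2s(\Psi)=12/5$. So the question of Tan and Zhou has a negative answer.
\end{rem}

\begin{rem}
For multiplicative targets with $\psi\le1$ and $s<m$, the integral is comparable to $\psi(\bq)^{s/m}$. Thus the formulae of \cite{TZ24,He25} for that setup are also values of $2\sigma(\cd)$.
\end{rem}

\subsection{Compact Fourier dimension}
The conjecture in \cite{He25} was made with compactly supported measures. In that form it is true for monotonic targets and false in general. We call $\cd$ \emph{non-increasing} if $D_\bq\supset D_{\bq'}$ whenever $|q_i|\le|q_i'|$ for all $i$.

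\begin{thm}\label{t:compact}
Assume \eqref{eq:null}. If $\cd$ is non-increasing, or if $\sigma(\cd)\le1$, then
\[\cdim W(n,m;\cd)=2\sigma(\cd).\]
In particular, \eqref{eq:power} also holds for $\cdim$.
\end{thm}

\begin{thm}\label{t:counter}
Let $\tau_1\ge\dots\ge\tau_m\ge0$ with $\tau_1+\dots+\tau_m>n$. Let $N_1=2$ and $N_{\ell+1}=2^{N_\ell}$. Put $\psi_j(\bq)=|\bq|^{-\tau_j}$ if $N_\ell\le q_1=|\bq|<2N_\ell$ for some $\ell$, and $\psi_j(\bq)=0$ otherwise. Then $\fdim W(n,m;\Psi)$ is given by \eqref{eq:power}, whereas
\[\cdim W(n,m;\Psi)=\frac{2n}{1+\tau_1}.\]
\end{thm}

By Remark \ref{r:example}, the two dimensions can therefore differ on a weighted set.

The upper bound in Theorem \ref{t:main} is essentially in \cite{He25}; the new part is the lower bound. Kaufman's method averages bumps around the sets $\{\bq\bx\in\Z^m\}$, one $\bq$ at a time, and yields the exponent $s(\Psi)$. We use instead the points
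\[\bx=\frac{\bu\bv}{p}+\by,\]
where $p$ is a prime, $\bu\bv$ is an integer matrix of rank at most one, and $\by$ is a perturbation. The Fourier coefficients of $\bu\bv/p$ have size about $1/p$ or less. At the same time, $\bq\bx\equiv\bq\by\pmod1$ on a whole lattice of vectors $\bq$. It is then enough to choose $\by$ at the scale of the $(k+1)$th side of the box, and to search this lattice for a vector that meets the $k$ narrower conditions.

For monotonic targets the pigeonhole principle finds such a vector. In general we use a second moment argument when the narrowest side is below about $1/|\bq|$, and an exact cancellation between two ranges of primes when it is above.

\subsection{Structure of the paper}
Section \ref{s:prelim} reduces the problem to boxes at a single scale. The upper bound is proved in Section \ref{s:upper}. Section \ref{s:rank} introduces the random rank one matrices, and Section \ref{s:lower} uses them to prove Theorem \ref{t:main} and Corollary \ref{c:weighted}. Theorems \ref{t:compact} and \ref{t:counter} are proved in Section \ref{s:compact}.

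\section{Reduction to a single scale}\label{s:prelim}
We assume \eqref{eq:null} throughout and write $W=W(n,m;\cd)$ and $\sigma=\sigma(\cd)$. For $0<s<m$ we have $\int_D|\bz|^{s-m}\dif\bz\ll\lm^m(D)^{s/m}$. By H\"older's inequality, the series defining $\sigma$ converges if $sm/(m-s)>n$. Hence
\begin{equation}\label{eq:sigma}
\sigma\le\frac{nm}{n+m}<\min\{n,m\}.
\end{equation}

We regard $W$ as a subset of the torus $\T^{nm}$, so that frequencies $\xi$ are integer $n\times m$ matrices. For a finite measure $\nu$ on $\T^{nm}$, put
\[\widehat\nu(\xi)=\int e^{-2\pi\mathrm i\,\xi\cdot\bx}\dif\nu(\bx),\qquad[\nu]_s:=\sup_{\xi\ne0}|\xi|^s|\widehat\nu(\xi)|.\]
Working on the torus changes neither dimension. A measure on $[0,1]^{nm}$ projects to the torus with the same decay. Conversely, suppose $[\nu]_s<\infty$ with $s>0$. The coordinate marginals of $\nu$ have no atoms, so $\nu$ is carried by $(0,1)^{nm}$. If $\chi$ is a smooth cutoff supported in this open cube, then $\widehat{\chi\nu}(\xi)=\sum_\zeta\widehat\nu(\zeta)\widehat\chi(\xi-\zeta)\ll|\xi|^{-s}$ for all real $\xi\ne0$.

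\subsection{Dyadic boxes}
Let $s\in(0,m)\setminus\Z$ and $0<\delta_1\le\dots\le\delta_m$. The function $t\mapsto t^s\prod_j\min\{1,\delta_j/t\}$ is piecewise a power of $t$. The exponents are positive for $t<\delta_{k+1}$ and negative for $t>\delta_{k+1}$, and the maximum is $\varphi^s(\bd)$. Consequently,
\begin{equation}\label{eq:phi}
\int_{B(\bd)}|\bz|^{s-m}\dif\bz\asymp\sum_{t\in2^{\Z}}t^s\prod_{j=1}^m\min\{1,\delta_j/t\}\asymp\varphi^s(\bd).
\end{equation}

Let $\cb_\bq$ be the set of $\bd\in\{1,\frac12,\frac14,\dots\}^m$ with $B(\bd)\subset D_\bq$. Since $D_\bq$ is open and solid, and the cells $\prod_j(\delta_j/2,\delta_j)$ are disjoint,
\begin{equation}\label{eq:cover}
D_\bq\subset\bigcup_{\bd\in\cb_\bq}B(2\bd),\qquad\sum_{\bd\in\cb_\bq}\delta_1\cdots\delta_m\le2^m\lm^m(D_\bq).
\end{equation}
Write $R(\bq,\bd):=\{\bx\in\T^{nm}:\|\bq\bx_j\|<\delta_j\text{ for all }j\}$.

\begin{lem}\label{l:block}
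Let $s\in(0,m)\setminus\Z$.
\begin{enumerate}
\item If $s>\sigma$, then $\sum_\bq\sum_{\bd\in\cb_\bq}\varphi^s(\bd/|\bq|)<\infty$.
\item If $s<\sigma$, then there are $\eta,A>0$ with the following property. For arbitrarily large $N$ there exist $\bd\in[N^{-A},1]^m$ and $\cq\subset\{\bq:N\le|\bq|<2N\}$ such that $B(\bd)\subset D_\bq$ for all $\bq\in\cq$, and
\[\#\cq\cdot\varphi^s(\bd/N)\ge N^\eta.\]
\end{enumerate}
\end{lem}
We call a triple $(N,\bd,\cq)$ as in (2) a \emph{block}.

\begin{proof}
There are at most $(l+1)^m$ dyadic vectors $\bd$ with smallest entry $2^{-l}$, and each has $\varphi^s(\bd)\le2^{-l\min\{s,1\}}$. So for $A$ large in terms of $s$, the terms of the double series with $\min_j\delta_j<|\bq|^{-A/2}$ have a finite sum. For each $\bq$ there remain $O(\log^m(2|\bq|))$ terms, each $\ll|\bq|^{-s}\int_{D_\bq}|\bz|^{s-m}\dif\bz$ by \eqref{eq:phi}. Comparing with an exponent between $\sigma$ and $s$ absorbs the logarithm and proves (1).

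For (2), choose a non-integral $s'=s+2\eta<\sigma$. By \eqref{eq:phi} and \eqref{eq:cover}, the double series diverges at $s'$. It still diverges after the terms above are removed, with $A=A(s')$. Hence, for infinitely many powers $N$ of $2$, the remaining terms with $N\le|\bq|<2N$ sum to at least $(\log N)^{-2}$. They involve $O(\log^mN)$ vectors $\bd$. For one of these, the set $\cq$ of corresponding $\bq$ satisfies $\#\cq\cdot\varphi^{s'}(\bd/N)\gg(\log N)^{-m-2}$. Finally, $\varphi^s(\bd/N)\ge N^{2\eta}\varphi^{s'}(\bd/N)$.
\end{proof}

\subsection{Combining the scales}
We need a version of the product construction of Kaufman \cite{Ka81} and Bluhm \cite{Bl98} in which only a fixed proportion of each factor lies on the target.

\begin{defn}
Let $s>0$. A Borel set $E\subset\T^{nm}$ is $s$-rich if there are open sets $U_\ell$ with $\limsup U_\ell\subset E$, probability measures $\nu_\ell$, and positive measures $\nu_\ell'\le\nu_\ell|_{U_\ell}$ such that, as $\ell\to\infty$,
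\[[\nu_\ell]_s\to0,\qquad\liminf\nu'_\ell(\T^{nm})>0,\qquad\widehat{\nu'_\ell}(\xi)\to0\text{ for each }\xi\ne0.\]
It is compactly $s$-rich if in addition $\supp\nu_\ell\subset U_\ell$. In that case one can take $\nu'_\ell=\nu_\ell$.
\end{defn}

\begin{lem}\label{l:glue}
Given countably many $s$-rich sets, there is a probability measure $\mu$ with $[\mu]_s<\infty$ that gives full measure to each of them. If $E$ is compactly $s$-rich, then there is a probability measure $\mu$ with $[\mu]_s<\infty$ and $\supp\mu\subset E$.
\end{lem}
\begin{proof}
Consider first one set $E$, and let $c=\liminf\nu'_\ell(\T^{nm})$. Restrict $\nu'_\ell$ to a compact subset of $U_\ell$, losing mass $o(1)$. Then convolve $\nu_\ell$ and $\nu'_\ell$ with a sufficiently narrow smooth probability density. This gives smooth densities $0\le F'_\ell\le F_\ell$ with the same three properties and with $\supp F'_\ell\subset U_\ell$.

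Choose a smooth $0\le\chi_\ell\le1$ that equals $1$ off $U_\ell$ and $0$ on $\supp F'_\ell$. Then $\chi_\ell F_\ell\le F_\ell-F'_\ell$. For each fixed smooth $G\ge0$, expansion in Fourier series gives
\begin{gather*}
|\widehat{GF_\ell}(\xi)-\widehat G(\xi)|\le[F_\ell]_s\sum_{\zeta\ne0}|\widehat G(\xi-\zeta)||\zeta|^{-s}\ll_G[F_\ell]_s(1+|\xi|)^{-s},\\
\limsup_{\ell\to\infty}\int G\chi_\ell F_\ell\le(1-c)\int G.
\end{gather*}
We may therefore select a subsequence inductively, and relabel it, so that $G_j=F_1\cdots F_j$ and $H_{i,l}=\chi_i\cdots\chi_l$ satisfy
\begin{align}
|\widehat{G_j}(\xi)-\widehat{G_{j-1}}(\xi)|&\le4^{-j}(1+|\xi|)^{-s}&&\text{for all }\xi,\label{eq:g1}\\
\int H_{i,j}G_j&\le(1-c)\int H_{i,j-1}G_{j-1}+4^{-j}&&\text{for }i\le j,\label{eq:g2}\\
\bigg|\int H_{i,l}(G_j-G_{j-1})\bigg|&\le4^{-j}&&\text{for }i\le l<j.\label{eq:g3}
\end{align}
Here empty products equal $1$. By \eqref{eq:g1}, $G_j$ converges weakly to a measure $\mu$ of mass at least $2/3$ with $[\mu]_s<\infty$. By \eqref{eq:g3} and \eqref{eq:g2}, for every $i$,
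\[\mu\Big(\bigcap_{j\ge i}U_j^c\Big)\le\int H_{i,l}\dif\mu\le\int H_{i,l}G_l+4^{-l}\longrightarrow0\qquad(l\to\infty).\]
So $\mu$ is carried by $E$, and we normalise it. In the compact case we can arrange $\supp F_j\subset U_j$, and then $\supp\mu\subset\bigcap_jU_j\subset E$.

For countably many sets, assign infinitely many indices $j$ to each, and form the products $H_{i,l}$ for each set from its own indices. At step $j$, impose \eqref{eq:g2} for the set to which $j$ is assigned, and \eqref{eq:g3} for all sets met so far. The rest is unchanged.
\end{proof}

\section{Upper bound for $\fdim W(n,m;\cd)$}\label{s:upper}
We follow \cite{HY22} and \cite[Section 5.1]{He25}.

\begin{proof}[Proof of Theorem \ref{t:main}: upper bound]
Let $\mu$ be a probability measure with $[\mu]_s<\infty$ for some $s>\sigma$. We show that $\mu(W)=0$. By \eqref{eq:sigma} we may assume $s\in(0,m)\setminus\Z$.

For $0<\delta\le2$, the indicator of $\{\|z\|<\delta\}$ is majorised by a multiple of a Fej\'er kernel, of degree at most $1/\delta$ and with coefficients $O(\delta)$. Hence, for $\bd\in(0,2]^m$,
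\[\mu\big(R(\bq,\bd)\big)\ll\delta_1\cdots\delta_m\bigg(1+\sum_{\bt\ne0,\ |t_j|\le1/\delta_j}(|\bq||\bt|)^{-s}\bigg).\]
For $T\ge1$, the sum has $\ll\prod_j\min\{T,1/\delta_j\}$ terms with $|\bt|\le T$. Summing over dyadic $T$ and using \eqref{eq:phi} with $t=1/T$, we get
\[\mu\big(R(\bq,\bd)\big)\ll\delta_1\cdots\delta_m+\varphi^s(\bd/|\bq|).\]
By \eqref{eq:null}, \eqref{eq:cover} and Lemma \ref{l:block} (1), $\sum_\bq\sum_{\bd\in\cb_\bq}\mu(R(\bq,2\bd))<\infty$. The Borel--Cantelli lemma gives $\mu(W)=0$.
\end{proof}

\section{Rank one matrices modulo primes}\label{s:rank}
From now on $s,\eta,A$ are fixed, $N$ is large, and
\[K:=N^{\eta/10},\qquad L:=\log N.\]
Implied constants may depend on $n,m,s,\eta,A$, but never on $N$.

For $P\ge1$, choose a prime $p\in(P,KP]$ at random with probability
\[\frac{\log p}{p\,\Sigma},\qquad\text{where}\quad\Sigma:=\sum_{P<p\le KP}\frac{\log p}p.\]
Given $p$, choose a column $\bu\in\{0,\dots,p-1\}^n$ and a row $\bv\in\{0,\dots,p-1\}^m$ uniformly and independently. We call $(p,\bu,\bv)$ a \emph{triple of level $P$}, and we write $\lambda_P$ for the law of $\bu\bv/p$ on $\T^{nm}$. The estimates of Mertens and Chebyshev give, uniformly in $P$,
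\begin{equation}\label{eq:beta}
\Sigma=\log K+O(1)\asymp L,\qquad\beta_P:=\E(1/p)\asymp\frac1{PL}.
\end{equation}
Let $\rk_p\xi$ be the rank of $\xi$ modulo $p$, and let $\ba\wedge\bb$ be the vector of $2\times2$ minors of two vectors $\ba,\bb$.

\begin{lem}\label{l:rank}
Let $(p,\bu,\bv)$ be a triple of level $P$.
\begin{enumerate}
\item If $a$ is an integer with $0<|a|\le N^{O(1)}$, then $\E(p\cha_{p\mid a})\ll1$ and $\PP(p\mid a)\ll1/P$.
\item For all $\xi\ne0$,
\[\widehat{\lambda_P}(\xi)=\E\big(p^{-\rk_p\xi}\big)\ll\frac{\log(2|\xi|)}P.\]
Let $\by$ be a random matrix independent of the triple, and let $\cg$ be an event determined by $(p,\bu,\by)$. Then the same bound holds for the Fourier coefficients of the law of $\bu\bv/p+\by$ restricted to $\cg$.
\item Let $T$ be a set of pairwise non-parallel primitive vectors of norm at most $2N$. If $\#T\ge KP$, then with probability $\gg1$ some $\bq\in T$ satisfies $p\mid\bq\bu$.
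\end{enumerate}
\end{lem}
\begin{proof}
For every $a\ne0$ we have $\E(p\cha_{p\mid a})\le\Sigma^{-1}\sum_{p\mid a}\log p\le\Sigma^{-1}\log|a|$. This gives (1).

Averaging $e^{-2\pi\mathrm i\,\xi\cdot\bu\bv/p}$ over $\bv$ gives the indicator of $\bu^{\top}\xi\equiv0\pmod p$. This event has probability $\E(p^{-\rk_p\xi})\le1/P+\PP(p\mid\xi)\ll\log(2|\xi|)/P$. Since neither $\by$ nor $\cg$ involves $\bv$, both parts of (2) follow.

For (3), let $X=(p/\#T)\cdot\#\{\bq\in T:p\mid\bq\bu\}$. Primitivity gives $\E X=1$. Given $p$, two distinct vectors $\bq,\bq'$ are both counted with probability at most $p^{-2}+p^{-1}\cha_{p\mid\bq\wedge\bq'}$. By (1),
\[\E X^2\le\frac{KP}{\#T}+1+\max_{\bq\ne\bq'}\E\big(p\cha_{p\mid\bq\wedge\bq'}\big)\ll1.\]
Hence $\PP(X>0)\ge1/\E X^2\gg1$.
\end{proof}

\section{Lower bound for $\fdim W(n,m;\cd)$}\label{s:lower}

\subsection{Reduction to primitive vectors}
Exponents below $1$ need only the classical measure of \cite{Ka81,Ha19,CH24}.

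\begin{lem}\label{l:kaufman}
If $0<s<\min\{\sigma,1\}$, then $W$ is compactly $(s-\ve)$-rich for all $0<\ve<s$.
\end{lem}
\begin{proof}
Take a block, and let $\delta$ be the smallest entry of $\bd$, so that $\varphi^s(\bd/N)=(\delta/N)^s$. Fix a smooth probability density $\chi$ with compact support in $(-1,1)^m$. Let $\Phi$ be the periodisation of $\delta^{-m}\chi(\cdot/\delta)$, and let $\nu$ have density $(\#\cq)^{-1}\sum_{\bq\in\cq}\Phi(\bq\bx)$. Then $\supp\nu\subset\bigcup_{\bq\in\cq}R(\bq,\bd)$.

By the divisor bound, a matrix $\xi\ne0$ has $\ll_\ve|\xi|^\ve$ representations $\xi=\bq^\top\bt$ with $\bq\in\cq$ and $\bt\in\Z^m$. Each contributes $\widehat\chi(\delta\bt)/\#\cq\ll(\delta|\xi|/N)^{-s}/\#\cq$ to $\widehat\nu(\xi)$. So $[\nu]_{s-\ve}\ll_\ve N^{-\eta}$. Now let $N\to\infty$.
\end{proof}

The next proposition is the core of the paper.

\begin{prop}\label{p:key}
Let $n\ge2$, $s\in(1,m)\setminus\Z$, $\frac12\le Q\le N$ and $\bd\in[N^{-A},1]^m$. Let $S$ be a set of primitive vectors with $Q\le q_1=|\bq|<2Q$, and suppose that
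\[w:=\#S\cdot\varphi^s(\bd/Q)\ge K^4.\]
Then there are a probability measure $\nu$ and a positive measure $\nu'\le\nu$, of mass $\gg1$ and carried by $\bigcup_{\bq\in S}R(\bq,\bd)$, such that for all $\xi\ne0$,
\begin{equation}\label{eq:key}
|\widehat\nu(\xi)|\ll\frac{K^2}w\,\frac{\log(2|\xi|)}{|\xi|^{s}},\qquad|\widehat{\nu'}(\xi)|\ll\frac{\log(2|\xi|)}K.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:main}: lower bound]
By Lemma \ref{l:glue}, it suffices to show that $W$ is $(s-\ve)$-rich whenever $0<\ve<s<\sigma$ and $s\notin\Z$. This also gives the statement on intersections. By Lemma \ref{l:kaufman} we may assume $s>1$, and then $n\ge2$ by \eqref{eq:sigma}.

Take a block. We may discard all but a proportion $1/(2n)$ of $\cq$, change signs and relabel coordinates so that $q_1=|\bq|$ on $\cq$. For $g\ge1$ put
\[S_g=\{\bq/g:\bq\in\cq,\ \gcd(\bq)=g\},\qquad w_g=\#S_g\cdot\varphi^s(g\bd/N).\]
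Then $\sum_gg^{-s}w_g\gg K^{10}$. Since $s>1$, the terms with $w_g<K^4$ contribute $O(K^4)$. We drop them and call the remaining sum $w_*$, so that $w_*\gg K^{10}$.

Proposition \ref{p:key}, with $S=S_g$ and $Q=N/g$, gives measures $\nu_g$ and $\nu'_g$. Lift $\nu_g$ evenly under the map $\bx\mapsto g\bx$ to a measure $\tilde\nu_g$. Its Fourier coefficient at $\xi$ is $\widehat{\nu_g}(\xi/g)$ if $g\mid\xi$, and $0$ otherwise. Set
\[\nu=\frac1{w_*}\sum_gg^{-s}w_g\,\tilde\nu_g,\]
and form $\nu'$ from the $\nu'_g$ in the same way. Then $\nu'\le\nu$ has mass $\gg1$, is carried by $\bigcup_{\bq\in\cq}R(\bq,\bd)$, and satisfies the second bound in \eqref{eq:key}. By the first bound and the divisor bound,
\[|\widehat\nu(\xi)|\ll\frac{K^2}{w_*}\,\frac{\log(2|\xi|)}{|\xi|^s}\sum_{g\mid\xi}1\ll_\ve K^{-8}|\xi|^{-s+\ve}.\]
Letting $N\to\infty$ through blocks shows that $W$ is $(s-\ve)$-rich.
\end{proof}

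\begin{proof}[Proof of Corollary \ref{c:weighted}]
The first formula follows from Theorem \ref{t:main} and \eqref{eq:phi}, since both series are monotonic in $s$. For the second, order the weights as $\tau_1\ge\dots\ge\tau_m$. The series converges exactly when $s+\tau_1+\dots+\tau_k+(s-k)\tau_{k+1}>n$. The left side is concave and piecewise linear in $s$, so it equals $\min_i\{s(1+\tau_i)+\sum_{j<i}(\tau_j-\tau_i)\}$. This gives \eqref{eq:power}.
\end{proof}

The rest of this section proves Proposition \ref{p:key}. Order the columns so that $\delta_1\le\dots\le\delta_m$, and put
\begin{equation}\label{eq:par}
k=\lfloor s\rfloor,\qquad\rho=\frac{\delta_{k+1}}Q,\qquad\kappa_j=\min\Big\{1,\frac{\delta_j}{\delta_{k+1}}\Big\},\qquad\kappa=\kappa_1\cdots\kappa_k.
\end{equation}
Thus $w=\#S\cdot\kappa\rho^s$. The hypothesis on $w$ forces $Q$ to be large, and we have $\rho\le1/Q$ and $\log(1/\rho)\ll L$. The elements of $S$ are pairwise non-parallel.

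\subsection{The case $\delta_1\le1/Q$}\label{ss:thin}
Let $\omega(\bq)=(q_2,\dots,q_n)/q_1\in[-1,1]^{n-1}$ be the \emph{slope} of $\bq$. The slopes of $S$ are $(2Q)^{-2}$-separated. At scales below $1/Q$ they behave like a set of dimension at most one.

\begin{lem}\label{l:slopes}
Let $\bq\in S$ and $0<t\le2/Q$. Then $O(Q^2t)$ vectors $\bq'\in S\setminus\{\bq\}$ satisfy $|\omega(\bq')-\omega(\bq)|\le t$.
\end{lem}
\begin{proof}
Put $\ve=2Qt\le4$. Such a vector satisfies $0<|(q_2',\dots,q_n')-q_1'\omega(\bq)|\le\ve$, so $q_1'$ determines it up to $O(1)$ choices. This suffices if $\ve\ge1/10$.

Otherwise, consider the subgroup $\Gamma\subset\T^{n-1}$ generated by $\omega(\bq)$, which has order $q_1$. Let $\Gamma_\ve$ consist of its elements within $\ve$ of $0$. Then $q_1'\omega(\bq)$ is a non-zero element of $\Gamma_\ve$, and it determines $q_1'$ modulo $q_1$. If $\Gamma_\ve$ has a non-zero element, then the multiples of that element include $\gg1/\ve$ points at mutual distances greater than $2\ve$. The translates of $\Gamma_\ve$ by these points are disjoint, so $\#\Gamma_\ve\ll\ve q_1\ll Q^2t$.
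\end{proof}

At larger scales we split $S$ into pieces by a greedy selection of a standard kind. Each piece satisfies a Frostman condition, and the family of pieces satisfies a non-concentration condition in the sense of Katz and Tao \cite{KT01}.

\begin{lem}\label{l:pieces}
There are disjoint sets $S_i\subset S$ and dyadic cubes $I_i\supset\omega(S_i)$, with sides $\theta_i\in[\rho,1]$ and centres $\omega_i$, such that the following hold.
\begin{enumerate}
\item $\sum_i\#S_i\ge\#S/2$ and $\#S_i\gg\theta_i^s\,\#S$.
\item A ball of radius $t\ge\rho$ contains $\ll(t/\theta_i)^s\,\#S_i$ slopes of $S_i$.
\item For each $\theta$, a ball of radius $t\ge\theta$ contains $\omega_i$ for $\ll L(t/\theta)^s$ indices $i$ with $\theta_i=\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
As long as more than half of $S$ remains, choose a half-open dyadic cube $I_i$ of side $\theta_i\in[\rho,1]$ that maximises
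\[d_i=\theta_i^{-s}\cdot\#\{\text{remaining }\bq:\omega(\bq)\in I_i\}.\]
Let $S_i$ be the set counted here, and remove it. Comparison with the unit cubes gives $\#S\ll d_i\le\rho^{-s}\#S$, and hence (1). Maximality gives (2).

For (3), fix $d>0$ and a dyadic cube $J$ of side $t\in[\theta,1]$. Consider the indices with $I_i\subset J$, $\theta_i=\theta$ and $d/2<d_i\le d$. When the first of them was chosen, $J$ contained at most $dt^s$ remaining slopes. These include the slopes of all the sets $S_i$ in question, and each such set has more than $d\theta^s/2$ elements. So there are at most $2(t/\theta)^s$ such indices. Only $O(L)$ dyadic values of $d$ are needed, and (3) follows.
\end{proof}

Fix $i$ and put $Z_i=\kappa\,\#S_i$. By Lemma \ref{l:pieces} (1),
\begin{equation}\label{eq:Zi}
Z_i\gg w(\theta_i/\rho)^s\ge K^4\theta_i/\rho.
\end{equation}
Let $a_j\in\R$ and $\bb_j\in\R^{n-1}$, for $1\le j\le m$, be independent standard Gaussians. Let $\by$ be the matrix with columns
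\[\by_j=\rho\big(a_j-\theta_i^{-1}\omega_i\cdot\bb_j,\ \theta_i^{-1}\bb_j\big)^\top.\]
For $\bq\in S_i$ we have $\bq\by_j=q_1\rho X_j(\bq)$, where
\[X_j(\bq)=a_j+\theta_i^{-1}(\omega(\bq)-\omega_i)\cdot\bb_j.\]
This is a centred Gaussian of variance $\asymp1$. If $t=|\omega(\bq)-\omega(\bq')|>0$, then the covariance matrix of $(X_j(\bq),X_j(\bq'))$ has determinant at least $(t/\theta_i)^2$. So the events $E_\bq=\{\bq\by\in B(\bd)\}$ satisfy
\begin{equation}\label{eq:pair}
\PP(E_\bq)\asymp\kappa,\qquad\PP(E_\bq\cap E_{\bq'})\ll\kappa\prod_{j=1}^k\min\Big\{1,\frac{\kappa_j\theta_i}t\Big\}.
\end{equation}

We now run an energy argument as in Kaufman's proof of the projection theorem \cite{Ka68}. Fix $\bq$ and sum the product in \eqref{eq:pair} over $\bq'\in S_i\setminus\{\bq\}$, in dyadic ranges of $t$. By Lemma \ref{l:pieces} (2), a range with $\rho\le t\le\theta_i$ contributes $\ll Z_i(t/\theta_i)^{s-k}$. Since $s>k$, these ranges give $O(Z_i)$ in total. There are $O(L)$ ranges with $t<\rho$, and by Lemma \ref{l:slopes} each contributes
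\[\ll Q^2t\cdot\frac{\kappa_1\theta_i}t=Q\delta_1\cdot\frac{\theta_i}\rho\le\frac{\theta_i}\rho.\]
This is where $\delta_1\le1/Q$ is used. By \eqref{eq:Zi}, the whole sum is $O(Z_i)$.

It follows that $Z=\sum_{\bq\in S_i}\cha_{E_\bq}$ has $\E Z\asymp Z_i$ and $\E Z^2\ll Z_i^2$. By the Paley--Zygmund inequality, $\PP(Z\ge c_0Z_i)\gg1$ for a constant $c_0>0$.

Take a triple of level $P_i=c_0Z_i/K\ge K$, independent of $\by$. Let $\nu_i$ be the law of $\bu\bv/p+\by$. Let $\nu'_i$ be this law restricted to the event that some $\bq\in S_i$ satisfies both $p\mid\bq\bu$ and $\bq\by\in B(\bd)$. Then $\nu_i'$ is carried by $\bigcup_{\bq\in S}R(\bq,\bd)$. Its mass is $\gg1$, by Lemma \ref{l:rank} (3) applied conditionally on $\by$. Let $\nu$ and $\nu'$ be the averages of the $\nu_i$ and $\nu'_i$ with weights proportional to $\#S_i$. Lemma \ref{l:rank} (2) gives the second bound in \eqref{eq:key}.

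For the first bound, let $\zeta=(\zeta_1,\zeta')\in\Z\times\Z^{n-1}$ be a column of $\xi$ with $|\zeta|=|\xi|$. The Fourier transform of the $i$th Gaussian at $\xi$ is at most
\[\gamma_i=\exp\big(-2\pi^2\rho^2(\zeta_1^2+\theta_i^{-2}|\zeta'-\zeta_1\omega_i|^2)\big).\]
Since $\#S_i/(\#S\cdot P_i)\asymp K\rho^s/w$, Lemma \ref{l:rank} (2) gives
\begin{equation}\label{eq:thin}
|\widehat\nu(\xi)|\ll\frac{K\rho^s}w\log(2|\xi|)\sum_i\gamma_i.
\end{equation}
Put $z=\rho|\xi|$ and consider the indices with $\theta_i=\theta$. If $|\zeta_1|\le|\zeta|/4$, then $|\zeta'-\zeta_1\omega_i|\ge|\zeta|/2$ because $|\omega_i|\le2$. So each $\gamma_i$ is $\ll(\theta/z)^s$, and there are $O(L\theta^{-s})$ of them. If $|\zeta_1|>|\zeta|/4$, then
\[\gamma_i\le\exp\big(-z^2(1+\theta^{-2}|\omega_i-\zeta'/\zeta_1|^2)\big),\]
and Lemma \ref{l:pieces} (3) bounds the sum by a constant times $L\sum_{l\ge0}2^{ls}\exp(-4^{l-1}z^2)$. In both cases these indices contribute $O(Lz^{-s})$. There are $O(L)$ values of $\theta$, so $\sum_i\gamma_i\ll L^2(\rho|\xi|)^{-s}$. With \eqref{eq:thin}, this proves Proposition \ref{p:key} when $\delta_1\le1/Q$.

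\subsection{The case $\delta_1>1/Q$}\label{ss:thick}
Now the second moment may be large, so we condition $\by$ on a rare event. The Fourier coefficients that this creates will be cancelled by a second measure built on smaller primes. Put $h=\delta_1/Q$. The case assumption gives
\begin{equation}\label{eq:h}
\rho^2\le h\le\rho.
\end{equation}

Fix a Schwartz probability density $\phi$ on $\R$ that is positive on $[-1,1]$ and has $\supp\widehat\phi\subset[-\frac12,\frac12]$. Let $\phi_t$ denote the law of a matrix whose entries are independent with density $t^{-1}\phi(\cdot/t)$. Let $Y$ be an $n\times k$ matrix with law $\phi_\rho$ and columns $Y_j$, and put
\[Z(Y)=\#\{\bq\in S:|\bq Y_j|<\delta_j/3\text{ for }1\le j\le k\}.\]
Each $\bq Y_j/(q_1\rho)$ has density $\gg1$ on $[-\frac12,\frac12]$. Hence $\E Z\gg\kappa\,\#S=w\rho^{-s}$. Since $Z\le N^{O(1)}$, there is a dyadic $Z_0\ge1$ such that $\alpha:=\PP(Z\ge Z_0)$ satisfies $\alpha Z_0\gg w\rho^{-s}/L$. Set
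\begin{equation}\label{eq:P0}
P_1=\frac{Z_0}K,\qquad P_0=\alpha P_1\gg\frac{w\rho^{-s}}{KL}.
\end{equation}
In particular $P_1\ge P_0\ge K^2\rho^{-s}$.

Define a random $n\times m$ matrix $\by$ as follows, with all choices independent. Its first $k$ columns are $\vartheta Y+Y'$, where $\vartheta$ is uniform on $[\frac12,1]$ and $Y'$ has law $\phi_h$. Its last $m-k$ columns have law $\phi_\rho$. Write the law of $\by$ on $\T^{nm}$ as $\Theta=\Theta_0+\Theta_1$, where $\Theta_1$ is the part on which $Z(Y)\ge Z_0$. Then $\Theta_1$ has mass $\alpha$, and $\widehat\Theta(\xi)=0$ for $|\xi|\ge1/\rho$. Put
\[\mu_1=\alpha^{-1}\lambda_{P_1}*\Theta_1,\qquad\mu_0=\gamma\,\lambda_{P_0}*\Theta_0,\qquad\text{where}\quad\gamma=\frac{\beta_{P_1}}{\alpha\beta_{P_0}}.\]
By \eqref{eq:beta}, $\gamma\asymp1$. Thus $\mu_1$ is a probability measure, and $\mu=\mu_0+\mu_1$ has mass $\asymp1$.

\begin{lem}\label{l:cancel}
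If $0<|\xi|<1/h$ and no prime greater than $P_0$ divides $\xi$, then
\[|\widehat\mu(\xi)|\ll P_0^{-1}\cha_{|\xi|<1/\rho}+P_0^{-2}.\]
\end{lem}
\begin{proof}
If $\xi$ has rank one, then $\rk_p\xi=1$ for all $p>P_0$. By Lemma \ref{l:rank} (2) and the choice of $\gamma$,
\[\widehat\mu(\xi)=\frac{\beta_{P_1}}\alpha\big(\widehat{\Theta_1}(\xi)+\widehat{\Theta_0}(\xi)\big)=\frac{\beta_{P_1}}\alpha\widehat\Theta(\xi).\]
This is $O(1/P_0)$, and it vanishes for $|\xi|\ge1/\rho$. Otherwise $\xi$ has a non-zero $2\times2$ minor $a$. For $P\in\{P_0,P_1\}$, Lemma \ref{l:rank} then gives $\widehat{\lambda_P}(\xi)\le P^{-2}+P^{-1}\PP(p\mid a)\ll P^{-2}$.
\end{proof}

The frequencies divisible by a large prime are dealt with by the next lemma.

\begin{lem}\label{l:repair}
There are positive measures $\mu^*$, of mass $\asymp1$, and $\mu_2$, of mass $O(1/P_0)$, such that $\mu^*\ge\mu_1-\mu_2$ and
\begin{equation}\label{eq:repair}
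|\widehat{\mu^*}(\xi)|\ll P_0^{-1}\cha_{|\xi|<1/\rho}+KP_0^{-2}\qquad\text{for all }0<|\xi|<1/h.
\end{equation}
\end{lem}

\begin{proof}[Proof of Proposition \ref{p:key} when $\delta_1>1/Q$]
Let $\nu$ be $\mu^**\phi_h$, normalised to have mass one. Its Fourier coefficients vanish for $|\xi|\ge1/h$. By \eqref{eq:repair}, \eqref{eq:h} and \eqref{eq:P0},
\[[\nu]_s\ll\frac{\rho^{-s}}{P_0}+K\Big(\frac{\rho^{-s}}{P_0}\Big)^2\ll\frac{KL}w.\]

The measure $\mu_1*\phi_h$ is the law of $\bu\bv/p+\by+\by''$. Here the triple has level $P_1$, the matrix $\by$ is conditioned on $Z(Y)\ge KP_1$, and $\by''$ is independent with law $\phi_h$. With probability $\gg1$, the entries of $Y'$ and $\by''$ are at most $h/(6n)$ in modulus, and those of the last $m-k$ columns of $\by$ are at most $\rho/(6n)$. In that event, every $\bq$ counted by $Z(Y)$ has $\bq(\by+\by'')\in B(\bd)$.

Let $\cg$ be the event that some $\bq\in S$ satisfies $p\mid\bq\bu$ and $\bq(\by+\by'')\in B(\bd)$. By Lemma \ref{l:rank} (3), $\PP(\cg)\gg1$. Let $\nu''$ be the above law restricted to $\cg$. It is carried by $\bigcup_{\bq\in S}R(\bq,\bd)$, and $|\widehat{\nu''}(\xi)|\ll\log(2|\xi|)/P_1$ by Lemma \ref{l:rank} (2). The positive part of $\nu''-\mu_2*\phi_h$ is dominated by both $\nu''$ and $\mu^**\phi_h$, and it differs from $\nu''$ by mass $O(1/P_0)$. Dividing it by the mass of $\mu^*$ gives the required $\nu'$.
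\end{proof}

\begin{proof}[Proof of Lemma \ref{l:repair}]
If $s>2$, then $P_0\ge\rho^{-2}\ge1/h$. By Lemma \ref{l:cancel} we can take $\mu^*=\mu$ and $\mu_2=0$.

Suppose now that $1<s<2$, so that $k=1$. Write $\xi=(\xi_1,\xi^\sharp)$, where $\xi_1$ is the first column. If $|\xi^\sharp|\ge1/\rho$, then $\widehat\mu(\xi)=0$, because the last $m-1$ columns of $\by$ are independent of everything else. If $0<|\xi^\sharp|<1/\rho$, then Lemma \ref{l:cancel} applies. Only the frequencies with $\xi^\sharp=0$ remain, and these see only the distribution of $\bx_1=\bu v_1/p+\by_1$. We shall flatten that distribution.

\smallskip
\noindent\textbf{Step 1: definition of $\mu^*$.}
Let $f$ and $f_1$ be the densities of $\by_1$ on $\T^n$ under $\Theta$ and $\Theta_1/\alpha$. They are trigonometric polynomials of degrees less than $1/\rho$ and $1/h$ respectively, and $f_1\le f/\alpha$. Let $\Pi_p$ denote averaging over translations by $p^{-1}\Z^n$, which retains exactly the frequencies divisible by $p$. For $p>P_0$ we have $\Pi_pf=1$, and hence $\Pi_pf_1\le1/\alpha$.

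If $v_1\ne0$, then $\bu v_1$ is uniform modulo $p$. Separating the event $v_1=0$, we find that the $\bx_1$-marginal of $\mu$ has density $\alpha^{-1}\beta_{P_1}f+F+F_0$, where
\[F=\E_{P_1}\big[(1-1/p)\Pi_pf_1\big],\qquad F_0=\gamma\,\E_{P_0}\big[(1-1/p)\Pi_p(f-\alpha f_1)\big]\le\gamma.\]
The subscripts indicate the level. In the rest of the proof the level is $P_1$.

Let $\mu_2$ be the part of $\mu_1$ on which $v_1\ne0$ and $F(\bx_1)>5$. Put
\[\mu^*=\mu-\mu_2+\big(5+\gamma-F\cha_{F\le5}-F_0\big)(\bx_1)\dif\bx.\]
This is a positive measure, and $\mu^*\ge\mu_1-\mu_2$. Its $\bx_1$-marginal has density $5+\gamma+\alpha^{-1}\beta_{P_1}f$. So its mass is $\asymp1$, and \eqref{eq:repair} holds when $\xi^\sharp=0$. When $\xi^\sharp\ne0$ we have $\widehat{\mu^*}(\xi)=\widehat\mu(\xi)-\widehat{\mu_2}(\xi)$, and $\widehat{\mu_2}(\xi)$ also vanishes for $|\xi^\sharp|\ge1/\rho$. It remains to bound the mass of $\mu_2$ and to show that
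\begin{equation}\label{eq:goal}
|\widehat{\mu_2}(\xi)|\ll KP_0^{-2}\qquad\text{for }0<|\xi^\sharp|<1/\rho.
\end{equation}

\smallskip
\noindent\textbf{Step 2: the mass of $\mu_2$.}
We have $|\widehat F(\zeta)|\le|\widehat{f_1}(\zeta)|\,\PP(p\mid\zeta)$. By Lemma \ref{l:rank} (1),
\begin{equation}\label{eq:L2}
\sum_{\zeta\ne0}|\widehat F(\zeta)|^2\ll\frac1{P_1}\E\sum_{p\mid\zeta}|\widehat{f_1}(\zeta)|^2=\frac1{P_1}\E\int(\Pi_pf_1)^2\le\frac1{\alpha P_1}=\frac1{P_0}.
\end{equation}
Since $\widehat F(0)\le1$, the mass of $\mu_2$ is $\int_{F>5}F\le\int(F-\widehat F(0))^2\ll1/P_0$.

\smallskip
\noindent\textbf{Step 3: reduction of \eqref{eq:goal} to a tail estimate.}
Choose a non-zero column $\xi_j$ of $\xi^\sharp$, and let $\bb$ be a primitive vector parallel to it. Since $|\xi_j|<p$, averaging over $v_j$ gives
\[|\widehat{\mu_2}(\xi)|\le\PP\big(v_1\ne0,\ p\mid\bb\cdot\bu,\ F(\bx_1)>5\big),\]
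where $\by_1$ has density $f_1$. Given $p$ and $v_1\ne0$, the event $p\mid\bb\cdot\bu$ has probability $1/p\le1/P_1$. On this event, $\bu v_1/p$ is uniform on the subgroup $H_p=\{\ba/p:p\mid\bb\cdot\ba\}$ of $\T^n$. Let $\pi$ be the average over $p$ of the convolution of $f$ with the uniform probability on $H_p$. Since $f_1\le f/\alpha$,
\[|\widehat{\mu_2}(\xi)|\le P_0^{-1}\pi(F>5).\]
So it suffices to prove $\pi(F>5)\ll K/P_0$. Write $F=F'+F''$, where $F'$ consists of the frequencies in $\Z\bb$, including $0$. We show that $F'\le4$ and that $\int|F''|^2\dif\pi\ll K/P_0$.

\smallskip
\noindent\textbf{Step 4: the bound $F'\le4$.}
Condition on $Z(Y)\ge Z_0$, and let $g$ be the density on $\R$ of $\bb\cdot\by_1=\vartheta X+\bb\cdot Y'$, where $X=\bb\cdot Y$. Comparing Fourier coefficients shows that
\[F'(\bx_1)=\E\bigg[\Big(1-\frac1p\Big)\frac1p\sum_{a\in\Z}g\Big(\bb\cdot\bx_1+\frac ap\Big)\bigg].\]
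As $Y'$ is independent of $\vartheta X$, it is enough to show that $p^{-1}\sum_ag_0(z+a/p)\le4$ for all $z$, where
\[g_0(z)=\E\Big[\frac2{|X|}\cha_{1/2\le z/X\le1}\Big]\]
is the density of $\vartheta X$. The density of $X$ is $O(1/(\alpha\rho))$, and hence so is $g_0$. At most two terms have $|z+a/p|<1/p$, and they contribute $O(1/(P_0\rho))$, which is less than $1$. The other terms involve only $|X|\ge1/p$. For such $X$, at most $p|X|/2+1\le3p|X|/2$ of the points $z+a/p$ lie between $X/2$ and $X$. So these terms contribute at most $3$.

\smallskip
\noindent\textbf{Step 5: the mean square of $F''$.}
We have $\widehat\pi(\zeta)=\widehat f(\zeta)\,\PP(p\mid\zeta\wedge\bb)$. Thus $|\widehat\pi(\zeta)|$ is at most $1$, vanishes for $|\zeta|\ge1/\rho$, and is $O(1/P_1)$ for $\zeta\notin\Z\bb$.

Let $\Omega$ be the set of frequencies of $F''$. Every element of $\Omega$ lies outside $\Z\bb$, has norm less than $1/h$, and is divisible by a prime in $(P_1,KP_1]$. Fix $\zeta\in\Omega$. For each such prime $p'$ there is at most one $\zeta'\in p'\Z^n$ with $|\zeta'-\zeta|<1/\rho$, because $p'>2/\rho$. If moreover $\zeta'-\zeta\in\Z\bb$, then $p'$ divides $\zeta'\wedge\bb=\zeta\wedge\bb\ne0$. This leaves $O(1)$ choices of $p'$, since $p'>K$ and $|\zeta\wedge\bb|\le N^{O(1)}$. Hence
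\[\sum_{\zeta'\in\Omega}|\widehat\pi(\zeta'-\zeta)|\ll KP_1\cdot\frac1{P_1}+1\ll K.\]
By Schur's test and \eqref{eq:L2},
\[\int|F''|^2\dif\pi\le\sum_{\zeta,\zeta'\in\Omega}|\widehat F(\zeta)\widehat F(\zeta')\widehat\pi(\zeta'-\zeta)|\ll K\sum_{\zeta\ne0}|\widehat F(\zeta)|^2\ll\frac K{P_0}.\]
This proves \eqref{eq:goal}, and with it the lemma.
\end{proof}

\section{Compact Fourier dimension of $W(n,m;\cd)$}\label{s:compact}

\subsection{Monotonic targets}
\begin{proof}[Proof of Theorem \ref{t:compact}]
The upper bound follows from Theorem \ref{t:main}. If $\sigma\le1$, the lower bound follows from Lemmas \ref{l:kaufman} and \ref{l:glue}. Suppose that $\cd$ is non-increasing, and let $s<\sigma$ be positive and non-integral. We show that $W$ is compactly $s$-rich.

Take a block, and define $\rho,\kappa_j,\kappa$ by \eqref{eq:par} with $Q=N$, so that $\#\cq\cdot\kappa\rho^s\ge K^{10}$. Sorting $\cq$ by the dyadic sizes of the coordinates, we find $\bq^*\in\cq$ with
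\[V:=\prod_{i=1}^n(1+|q_i^*|)\gg\#\cq/L^n.\]
Let $\nu$ be the law of $\bu\bv/p+\by$. Here the triple has level $P=K\rho^{-s}$, and $\by/\rho$ is independent of it, with a fixed smooth density supported in $[-1,1]^{nm}$. By Lemma \ref{l:rank} (2),
\[|\widehat\nu(\xi)|\ll P^{-1}\log(2|\xi|)(1+\rho|\xi|)^{-s-1},\]
so $[\nu]_s\ll L/K\to0$.

Let $\bx=\bu\bv/p+\by$ be any point of $\supp\nu$. Classify the $V$ vectors $\bq$ with $0\le q_i\le|q_i^*|$ by the residue of $\bq\bu$ modulo $p$ and by the integers $\lfloor\bq\by_j/\delta_j\rfloor$. Since $|\bq\by_j|\le2nN\rho$, there are $O(KP/\kappa)$ classes. Some class therefore has $\gg V\kappa/(KP)\gg K^8/L^n$ elements. Subtracting one of them from the others gives more than $K$ non-zero vectors $\bq$ with $|q_i|\le|q_i^*|$ and $\bq\bx\in B(\bd)+\Z^m$. For these vectors, $B(\bd)\subset D_{\bq^*}\subset D_\bq$.

Thus $\supp\nu$ lies in the open set of points $\bx$ for which $\bq\bx\in D_\bq+\Z^m$ has more than $K$ solutions. As $N\to\infty$, the limsup of these open sets is contained in $W$. Lemma \ref{l:glue} completes the proof.
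\end{proof}

\subsection{Failure without monotonicity}
\begin{proof}[Proof of Theorem \ref{t:counter}]
Write $W=W(n,m;\Psi)$ and $\cq_\ell=\{\bq:N_\ell\le q_1=|\bq|<2N_\ell\}$. Since $\#\cq_\ell\asymp N_\ell^n$, the series in Corollary \ref{c:weighted} has the same exponent of convergence as for the unrestricted powers. This gives $\fdim W$. Theorem \ref{t:known}, applied to $(\psi_1,\dots,\psi_1)$, gives $\cdim W\ge2n/(1+\tau_1)$.

Suppose that a probability measure $\mu$ has $\supp\mu\subset W$ and $[\mu]_s<\infty$ for some $s>n/(1+\tau_1)$. We may assume $s<n$. For large $\ell$ put $T_\ell=\lfloor N_\ell^{\tau_1}/10\rfloor$, and define
\[J=\Big[\frac15,\frac14\Big]\times\Big[-\frac1{20n},\frac1{20n}\Big]^{n-1},\qquad O_\ell=\{\bx\in\T^{nm}:T_\ell\bx_1\in N_\ell^{-1}J+\Z^n\}.\]
If $\bx\in O_\ell$ and $\bq\in\cq_\ell$, then $T_\ell\bq\bx_1\in[\frac1{10},\frac6{10}]+\Z$. Hence $\|\bq\bx_1\|\ge1/(10T_\ell)\ge\psi_1(\bq)$. So $\bigcap_{\ell\ge\ell_0}O_\ell$ is disjoint from $W$. We show that it meets $\supp\mu$ when $\ell_0$ is large.

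Fix a smooth probability density $\chi$ supported in $J$, and let
\[g_\ell(\bx)=\sum_{\zeta\in\Z^n}\widehat\chi(\zeta/N_\ell)e^{2\pi\mathrm iT_\ell\zeta\cdot\bx_1},\qquad G_\ell=g_{\ell_0}\cdots g_\ell,\qquad G_{\ell_0-1}=1.\]
By Poisson summation, $g_\ell$ is non-negative and supported in $O_\ell$. The norm $\|G\|_*=\sum_\xi|\widehat G(\xi)|(1+|\xi|)^s$ is submultiplicative, and $\|g_i\|_*\le N_i^{O(1)}$. The growth of $N_\ell$ therefore gives $\|G_{\ell-1}\|_*\ll(\log N_\ell)^{O(1)}$. Also $|\widehat{G\mu}(\xi)|\ll\|G\|_*|\xi|^{-s}$. It follows that
\begin{align*}
\bigg|\int(G_\ell-G_{\ell-1})\dif\mu\bigg|&\ll\|G_{\ell-1}\|_*\sum_{\zeta\ne0}|\widehat\chi(\zeta/N_\ell)|(T_\ell|\zeta|)^{-s}\\
&\ll(\log N_\ell)^{O(1)}N_\ell^{\,n-s(1+\tau_1)},
\end{align*}
with constants independent of $\ell_0$. These bounds are summable. For $\ell_0$ large, we conclude that $\int G_\ell\dif\mu\ge1/2$ for all $\ell\ge\ell_0$. So $\supp\mu$ meets each closed set $O_{\ell_0}\cap\dots\cap O_\ell$. By compactness it meets $\bigcap_{\ell\ge\ell_0}O_\ell$, which contradicts $\supp\mu\subset W$.
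\end{proof}

\end{document}
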